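\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem 3.1}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}

\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
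\newcommand{\PP}{\mathbb P}
\newcommand{\ver}[1]{\langle #1\rangle}

\begin{document}

\title[Sparse paving base rings]{The proper Veronese subrings of a sparse paving base ring are Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the base ring of a sparse paving matroid over any field. We prove that the Veronese subring $R^{(c)}$ is Koszul for every $c\geq 2$. We also prove that $R$ itself is Koszul when certain graphs formed by the non-bases are forests. This answers the Koszul question of Herzog and Hibi for a doubly exponential number of matroids, almost all of them non-representable. The general question is not settled here. We first extend Caviglia's Koszul filtrations from modules to complexes. We then construct such a filtration out of two kinds of line bundles on the toric variety of a truncated hypersimplex.
\end{abstract}

\maketitle

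\section{Introduction}

Let $k$ be a field. A standard graded $k$-algebra $A$ is \emph{Koszul} when $\tor_p^A(k,k)$ is concentrated in degree $p$ for every $p$. Such an algebra is defined by quadrics, and the usual way to establish the property is to find a Gr\"obner basis of quadrics.

The \emph{base ring} of a matroid $M$ on a finite set $E$ is the subalgebra $R=k[M]$ of $k[x_e: e\in E]$ generated by the monomials $x^B=\prod_{e\in B}x_e$, where $B$ is a basis. Each $x^B$ is given degree one. White \cite{W} conjectured that $R$ is defined by quadrics. Herzog and Hibi \cite{HH} asked whether it is Koszul, and whether it has a quadratic Gr\"obner basis. Such Gr\"obner bases exist for uniform matroids \cite{St} and more generally for base-sortable ones \cite{Bl}, and Conca \cite{Co} proved Koszulness for transversal polymatroids.

The Fano matroid has no quadratic Gr\"obner basis \cite{DFMR,BCLLM}, and Larson \cite{Lar} has disproved the symmetric exchange form of White's conjecture. The Koszul question is posed again in \cite[Open Problem 6.1]{BCLLM}. If the answer is positive, then all the Veronese subrings $R^{(c)}=\bigoplus_m R_{cm}$ are Koszul too. This is known when $c$ is large in terms of $|E|$ \cite{BGT} or of the rank \cite{Las,ERT}. Ercan \cite{Er} obtains all $c\geq2$ for the Fano matroid and its dual.

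Call two sets of the same size \emph{adjacent} if they differ by the exchange of one element. A \emph{non-basis} of a matroid of rank $r$ is a dependent set of size $r$, a matroid is \emph{sparse paving} if no two of its non-bases are adjacent, and every family of pairwise non-adjacent $r$-sets arises in this way when $0<r<|E|$. Conjecturally almost all matroids are sparse paving \cite{MNWW}. Their base rings are inner projections of squarefree Veronese rings, in the way that the pinched Veronese is an outer projection of a Veronese ring. They are defined by quadrics by a theorem of Bonin \cite{Bo}; see \cite{HMW,YY} for extensions. The Fano matroid is sparse paving, so a quadratic Gr\"obner basis for $R$ is not available in this class.

Caviglia \cite{Ca} met the same obstacle with the pinched Veronese. His way around it was to build a family of modules which reproduces itself under submodules, quotients and syzygies. We adapt this idea. For distinct $s,t\in E$, let $G_{st}$ be the graph whose vertices are the non-bases containing exactly one of $s,t$, with $H$ and $H'$ joined when $H\setminus\{s,t\}$ and $H'\setminus\{s,t\}$ are adjacent. In Section 3 we prove the following.

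\begin{maintheorem}
Let $M$ be a sparse paving matroid, $k$ a field and $R=k[M]$.
\begin{enumerate}
\item The algebra $R^{(c)}$ is Koszul for every $c\geq2$.
\item If all the graphs $G_{st}$ are forests, then $R$ is Koszul.
\end{enumerate}
\end{maintheorem}

As far as we know, no bound on $c$ independent of the matroid was available for this class. Part (2) applies to $2^{2^{n}/n^{O(1)}}$ matroids on $n$ elements (Corollary \ref{count}). We do not decide the case $c=1$ for every sparse paving matroid. Remark \ref{K4} shows where the argument stops.

\section{Koszul filtrations for complexes}

Koszul filtrations by ideals were introduced by Conca, Trung and Valla \cite{CTV}. In Caviglia's version \cite{Ca} the members are modules. Each nonzero member has a smaller member as a submodule, and the quotient either has a linear resolution or has its first syzygy module in the family. The resulting argument looks circular, but it is an induction, because passing to a syzygy lowers the homological degree. We keep this mechanism with three changes. The members are complexes with a prescribed bound on regularity, several algebras are treated together, and syzygies are replaced by truncations. Complexes with controlled homology were already used for the pinched Veronese by Caviglia and Conca \cite{CC}.

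Let $A$ be a standard graded $k$-algebra. By a \emph{complex} we mean a bounded complex of graded $A$-modules which vanish in negative degrees. For a complex $C$ put $C^+=C_{\geq1}(1)$ and
\[
\reg_i^A C=\sup\{d-p:\ \tor_p^A(k,C)_d\neq0,\ d\leq i\}.
\]
Here $p$ runs over all integers, and cohomological degree $q$ counts as homological degree $-q$. Thus $\reg_{-1}^AC=-\infty$, and $\reg_0^AC$ is the largest $q$ with $H^q(C)_0\neq0$. We have $\reg_i^Ak\leq0$ if and only if $\reg_{i-1}^AA^+\leq0$, and $A$ is Koszul if and only if this holds for all $i$. A \emph{retract} of $A$ is a graded quotient $A\to A'$ which has a section as a graded algebra.

Part (b) of the next lemma is a graded form of a theorem of Herzog \cite{He}. We include the short proof.

\begin{lemma}\label{basic}
Suppose that $\reg_i^Ak\leq0$.
\begin{enumerate}
\item[(a)] For every complex $C$ we have $\reg_i^AC\leq\max\{\reg_0^AC,\ \reg_{i-1}^AC^++1\}$.
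\item[(b)] If $A'$ is a retract of $A$, then $\reg_i^AA'\leq0$, and $\reg_i^AC\leq\reg_i^{A'}C$ for every complex $C$ of $A'$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $0\to C_{\geq1}\to C\to C_0\to0$. The last term is a complex of $k$-vector spaces in degree zero.

For (b), note that $A'$ acts on $k\otimes_A^{\mathbf L}A'$ through the section $A'\to A$. As a complex of $A$-modules, $k\otimes_A^{\mathbf L}A'$ is quasi-isomorphic to $\tor^A(k,A')$ with zero differential and trivial action, as one sees from a minimal resolution of $A'$. Hence
\[
\tor^A(k,C)\cong\tor^A(k,A')\otimes_k\tor^{A'}(k,C)
\]
as bigraded vector spaces. The case $C=k$ gives the first assertion, and the second follows.
\end{proof}

\begin{definition}\label{def}
Let $\mathbf A$ be a family of standard graded $k$-algebras. Let $\mathbf F$ be a family of triples $(A,C,\rho)$, where $A\in\mathbf A$, $C$ is a complex over $A$ and $\rho\in\mathbb Z$. We write $C\preceq_A\rho$ for the smallest relation which holds for the triples in $\mathbf F$ and obeys the following rules.
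\begin{enumerate}
\item[1)] We have $A\preceq_A0$ and $0\preceq_A\rho$. If $C\preceq_A\rho$, then $C\preceq_A\rho+1$.
\item[2)] For fixed $\rho$, the complexes $C\preceq_A\rho$ are closed under quasi-isomorphisms, extensions and direct summands. Moreover $C\preceq_A\rho$ if and only if $C[1]\preceq_A\rho-1$.
\item[3)] If $A'$ is a retract of $A$, then $A'\preceq_A0$. If also $A'\in\mathbf A$ and $C\preceq_{A'}\rho$, then $C\preceq_A\rho$.
\item[4)] If $H^q(C)_0=0$ for $q>\rho$ and $C^+\preceq_A\rho-1$, then $C\preceq_A\rho$.
\end{enumerate}
We call $\mathbf F$ a \emph{Koszul filtration for complexes} if $A^+\preceq_A0$ for every $A\in\mathbf A$, and every triple in $\mathbf F$ satisfies the two hypotheses of rule 4).
\end{definition}

So the members of $\mathbf F$ may be used freely, provided that each of them can be recovered in the end by a truncation.

\begin{proposition}\label{filtration}
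If $\mathbf F$ is a Koszul filtration for complexes, then every $A\in\mathbf A$ is Koszul, and $C\preceq_A\rho$ implies $\reg_i^AC\leq\rho$ for all $i$.
\end{proposition}

\begin{proof}
We prove the second assertion by induction on $i$, the case $i=-1$ being empty. Assume it for $i-1$. Since $A^+\preceq_A0$, we get $\reg_i^Ak\leq0$ for every $A\in\mathbf A$. The relation $\reg_i^AC\leq\rho$ obeys rules 1) and 2) by the long exact sequence of $\tor$, and rules 3) and 4) by Lemma \ref{basic}. It holds for the triples in $\mathbf F$ by Lemma \ref{basic}(a) and the inductive hypothesis applied to $C^+$. By minimality it is implied by $C\preceq_A\rho$. Taking $C=A^+$ shows that $A$ is Koszul.
\end{proof}

\begin{remark}
We will use the following consequences of rule 2) without comment. Let $0\to C'\to C\to C''\to0$ be exact. If $C\preceq\rho$ and $C''\preceq\rho-1$, then $C'\preceq\rho$. If $C\preceq\rho$ and $C'\preceq\rho+1$, then $C''\preceq\rho$. Consequently $C\preceq0$ whenever $C$ has a finite resolution whose $p$-th term is $\preceq p$ for every $p$.
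\end{remark}

\section{Sparse paving matroids}

The proof has three steps. First we describe a smooth toric variety $X$, depending only on $E$ and the rank, on which $R$ is the section ring of a line bundle. This provides resolutions of monomial $R$-modules by line bundles, indexed by the faces of a polytope.

Next we take as $\mathbf F$ the line bundles attached to edges and to octahedra. From these we derive the bounds needed for the other faces, and then the relation $A^+\preceq0$.

Finally we truncate the members of $\mathbf F$. They turn out to be essentially modules generated by smaller hypersimplices with some vertices removed, so the filtration closes up. The hypothesis on $c$ or on the graphs $G_{st}$ is used only in Claim \ref{edges}.

\begin{theorem}\label{main}
Let $M$ be a sparse paving matroid, $k$ a field and $R=k[M]$.
\begin{enumerate}
\item The algebra $R^{(c)}$ is Koszul for every $c\geq2$.
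\item If all the graphs $G_{st}$ are forests, then $R$ is Koszul.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=|E|$ and let $r$ be the rank. We may assume $0<r<n$. We identify subsets of $E$ with their indicator vectors and write $z(B)=\sum_{e\in B}z_e$. The letter $B$ denotes an $r$-subset and $H$ a non-basis.

\medskip
\noindent\emph{The variety.} Let $X=X(E,r)$ be the toric variety of the polytope
\[
\{z\in\mathbb R^E:\ z(E)=r,\ \ 0\leq z_e\leq1\ \text{for all }e,\ \ z(B)\leq r-\tfrac13\ \text{for all }B\}.
\]
This is the hypersimplex with all its vertices cut off. Its vertices correspond to the triples $(B,u,v)$ with $u\in B$ and $v\notin B$. The chart of $X$ at $(B,u,v)$ is an affine space with coordinates
\[
q_e=x_u/x_e\quad(e\in B-u),\qquad p_e=x_e/x_v\quad(e\notin B+v),\qquad\varepsilon=x_v/x_u.
\]
We put $q_u=p_v=1$. The coordinates are local equations of the invariant divisors $D_e^1$, $D_e^0$ and $Z_B$, which correspond to $z_e=1$, to $z_e=0$ and to the cut at $B$. We have $Z_B\cong\PP^{r-1}\times\PP^{n-r-1}$, and the $Z_B$ are pairwise disjoint. We also have $D_e^1\cong X(E-e,r-1)$ and $D_e^0\cong X(E-e,r)$, except that $D_e^1$ is empty if $r=1$ and $D_e^0$ is empty if $r=n-1$. The substitution $x_e\mapsto x_e^{-1}$ identifies $X(E,r)$ with $X(E,n-r)$, exchanges $D_e^0$ with $D_e^1$, and replaces $M$ by its dual. We call this \emph{duality}.

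Given $m\in\mathbb Z$, $\alpha,\beta\in\mathbb Z^E$ and integers $\gamma_B$, let $[m,\alpha,\beta,\gamma_B]$ be the line bundle whose sections on the chart $(B,u,v)$ are spanned by the monomials $x^z$ with
\begin{equation}\label{chart}
z(E)=m,\qquad z_e\geq\alpha_e\ \ (e\notin B+v),\qquad z_e\leq\beta_e\ \ (e\in B-u),\qquad z(B)\leq\gamma_B.
\end{equation}
Tensor product adds the data. Lowering $\beta_e$ or $\gamma_B$ by one twists by $-D_e^1$ or $-Z_B$. Moreover
\begin{equation}\label{restrict}
[m,\alpha,\beta,\gamma_B]\big|_{Z_B}\cong\cO\big(\beta(B)-\gamma_B,\ m-\gamma_B-\alpha(E\setminus B)\big).
\end{equation}
For $w\in\mathbb Z^E$, the bundle $\cO_w=[w(E),w,w,w(B)]$ is the trivial bundle generated by $x^w$.

Put $\cL=[r,0,E,\rk B]$ and $\cG(\ell)=\cG\otimes\cL^\ell$. On the chart $(B,u,v)$ the bundle $\cL$ is generated by $x^B$ if $B$ is a basis. Otherwise it is generated by $x^{B-u+v}$, and $B-u+v$ is a basis because $M$ is sparse paving. Hence $\cL$ is globally generated, and its polytope is the base polytope $P$ of $M$. Its restriction to $Z_B$ is trivial if $B$ is a basis, and is $\cO(1,1)$ otherwise.

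For a set $W$ of subsets of $E$ of equal size, put
\[
N(W)=\sum_{w\in W}x^wR,\qquad\cN(W)=\sum_{w\in W}\cO_w,
\]
where the generators $x^w$ have degree zero. We need two standard facts.

\begin{fact}\label{sections}
If $W$ is the set of bases of a matroid and $\ell\geq0$, then $H^0(X,\cN(W)(\ell))=N(W)_\ell$ and the higher cohomology vanishes. In particular $R=\bigoplus_{\ell\geq0}H^0(X,\cL^\ell)$.
\end{fact}

Indeed, let $\pi:X'\to X$ be a projective toric modification on which $\conv W$ defines a globally generated line bundle $\mathcal W$. Demazure vanishing \cite[Theorem 9.2.3]{CLS} shows that $R^q\pi_*\mathcal W=0$ and $H^q(X',\mathcal W\otimes\pi^*\cL^\ell)=0$ for $q>0$. Every lattice point of a Minkowski sum of integral base polytopes of polymatroids is a sum of lattice points of the summands \cite[Corollary 46.2c]{Sch}. Applied to $\conv W+\ell P$, this computes $H^0$. The cones of the charts are spanned by vectors $e_i-e_j$, so the same result applied to $\conv W$ and long segments in these directions gives $\pi_*\mathcal W=\cN(W)$.

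\begin{fact}\label{cellular}
For a face $\sigma$ of $\conv W$, let $\cJ(\sigma)$ be the intersection of the $\cO_w$ over the vertices $w$ of $\sigma$. Then $\cN(W)$ has a resolution whose $p$-th term is $\bigoplus_{\dim\sigma=p}\cJ(\sigma)$.
\end{fact}

This is a cellular resolution in the sense of Bayer and Sturmfels \cite{BS}. Fix a chart and a monomial $x^z$. By \eqref{chart}, the $w\in W$ with $x^z\in\cO_w$ are the vertices of a (possibly empty) face of $\conv W$ which lie in the half-space $w(B)\geq z(B)$. The faces of a polytope contained in a given closed half-space form an empty or contractible complex. To see this, cut the polytope with a slightly larger half-space and apply \cite[Lemma 4.18]{MS}. Exactness follows.

\medskip
\noindent\emph{The filtration.} Fix $c\geq1$. If $c\geq2$ we consider all sparse paving matroids with $0<r<n$. If $c=1$ we consider those among them whose graphs $G_{st}$ are forests. Both classes are stable under duality and under the passage to $D_e^1$ and $D_e^0$, on which $\cL$ restricts to the corresponding bundle for $M/e$ and $M\setminus e$. Let $\mathbf A$ consist of the algebras $A=k[M]^{(c)}$ for $M$ in the class.

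To a sheaf $\cG$ on $X$ and to a graded $R$-module $N$ we attach the complexes of $A$-modules
\[
\Gamma(\cG)=\bigoplus_{m\geq0}\mathbf R\Gamma(X,\cG(cm)),\qquad N\ver\ell=\bigoplus_{m\geq0}N_{\ell+cm},
\]
computing $\mathbf R\Gamma$ with the \v Cech complex of the charts. We write $\cG\preceq\rho$ for $\Gamma(\cG)\preceq_A\rho$. Note that $\Gamma(\cG)^+=\Gamma(\cG(c))$. If $V\subseteq X$ is an orbit closure, then $\Gamma(\cO_V)$ is the $c$-th Veronese subring of the ring of a face of $P$, which is a retract of $A$. So $\cO_V\preceq0$, and bounds obtained for minors on $D_e^0$ or $D_e^1$ are valid on $X$, by rule 3).

For disjoint nonempty sets $S,T\subseteq E$ put
\[
\cJ_{S,T}=\big[\,0,\ S,\ -T,\ -\min\{|S\setminus B|,|T\cap B|\}\,\big].
\]
By \eqref{restrict},
\begin{equation}\label{layer}
[0,S,-T,-g_B]\big|_{Z_B}\cong\cO\big(g_B-|T\cap B|,\ g_B-|S\setminus B|\big).
\end{equation}
We define $\mathbf F$ to be the family of triples
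\[
\big(A,\ \Gamma(\cJ_{S,T}(\ell)),\ a\big)\qquad\text{with }|S|=|T|=a\in\{1,2\}\text{ and }\ell\geq0.
\]
By Proposition \ref{filtration}, it suffices to show that $\mathbf F$ is a Koszul filtration for complexes. Throughout, $\ell$ is a nonnegative integer. We put $\varphi(a,b)=\max\{a,b,a+b-2\}$ and $a_+=\max\{a,0\}$.

\begin{claim}\label{products}
Let $V=\PP^\mu\times\PP^\nu$ be an orbit closure in $Z_B$, and let $\cG=\cO_V(a',b')$ with $a'\geq-a$, $b'\geq-b$ and $a,b\geq0$. Then $\cG\preceq\varphi(a,b)$. If $B$ is a basis, then $\cG\preceq(a-1)_++(b-1)_+$.
\end{claim}

The cohomology of $\cG$ vanishes above degree $(a-1)_++(b-1)_+$, and this number is at most $\varphi(a,b)$. If $B$ is a basis, then $\cL|_V$ is trivial and $\Gamma(\cG)\simeq\mathbf R\Gamma(V,\cG)\otimes_k\Gamma(\cO_V)$, which gives the claim.

Let $B$ be a non-basis. If $a',b'\geq0$, then repeated restriction to coordinate hyperplanes filters $\cG$ by structure sheaves of orbit closures, so $\cG\preceq0$. In general we use induction on $\max\{a,b\}$ and rule 4). Indeed $\cG(c)=\cO_V(a'+c,b'+c)$, and $\varphi((a-1)_+,(b-1)_+)\leq\varphi(a,b)-1$ unless $a=b=0$.

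\begin{claim}\label{cells}
We have $\cJ_{S,T}(\ell)\preceq\varphi(|S|,|T|)$ for all $S,T$. If $|S|=|T|=a\in\{1,2\}$, then $H^q(X,\cJ_{S,T}(\ell))=0$ for $q>a$.
\end{claim}

Let $a=|S|$ and $b=|T|$. Suppose that $b\geq2$, choose $e\in T$ and put $T'=T-e$. We have inclusions
\begin{equation}\label{step}
\cJ_{S,T}\subseteq\cJ_{S,T'}(-D_e^1)\subseteq\cJ_{S,T'}.
\end{equation}
The quotient on the right is zero if $r=1$, and otherwise it is the bundle $\cJ_{S,T'}$ of $D_e^1=X(E-e,r-1)$. The quotient on the left is a direct sum of line bundles on those $Z_B$ with $e\in B$ and $|T\cap B|\leq|S\setminus B|$. By \eqref{layer} these have the form $\cO(-1,b')$ with $b'\geq-a$. After twisting by $\cL^\ell$ they are $\preceq a$ by Claim \ref{products}, and they have no cohomology above degree $a-1$.

We prove the first assertion by induction on $a+b$, for all the matroids at once. The cases $a=b\leq2$ are in $\mathbf F$. By duality we may otherwise assume that $a=1$ and $b\geq2$, or that $a\geq2$ and $b\geq3$. Then $\varphi(a,b)=\varphi(a,b-1)+1\geq a+1$, and \eqref{step} gives the bound.

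For the second assertion, the bundle $\cJ_{\{s\},\{t\}}$ is isomorphic to the kernel of $\cO_{\{s\}}\oplus\cO_{\{t\}}\to\cN(\{\{s\},\{t\}\})$. By Fact \ref{sections}, its twists by $\cL^\ell$ have no higher cohomology. Now \eqref{step} and duality show that there is no cohomology above degree one when $\{a,b\}=\{1,2\}$. A second use of \eqref{step} shows that there is none above degree two when $a=b=2$. This proves the claim.

\medskip
Let $h\subseteq E$, $I\subseteq h$ and $J\subseteq E\setminus h$. We identify $(i,j)\in I\times J$ with the set $h-i+j$, and call $I\times J$ a \emph{rectangle}. A \emph{notched rectangle} is a set $(I\times J)\setminus(I_0\times J_0)$ with $I_0\subseteq I$ and $J_0\subseteq J$, where the notch $I_0\times J_0$ may be empty. For a non-basis $H$ put
\[
W_H=\{B:\ |B\cap H|\leq r-2\},\qquad\fp_H=(x^B:\ B\in W_H\text{ is a basis})\subseteq R.
\]

\begin{claim}\label{modules}
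Suppose that $\cO_X(\ell)\preceq0$. Then $N(W)\ver\ell\preceq0$ if $W$ is the set of all subsets of a given size of some subset of $E$, or $W=W_H$, or $W$ is a notched rectangle.
\end{claim}

First let $W$ be of one of the first two kinds, or a rectangle. If it is nonempty, then it is the set of bases of a matroid. By Facts \ref{sections} and \ref{cellular}, it is enough to show that $\cJ(\sigma)(\ell)\preceq\dim\sigma$ for each face $\sigma$ of $\conv W$. For vertices this is the hypothesis.

Otherwise choose a vertex $w$ of $\sigma$. Among the coordinates which are not constant on $\sigma$, let $S$ consist of those outside $w$ and $T$ of those in $w$. The affine span of $\sigma$ is defined by fixing the remaining coordinates and by at most two further equations. Hence $\dim\sigma\geq|S|+|T|-2$. If $|S|=1$ or $|T|=1$, then $\sigma$ is a simplex of dimension $|S|+|T|-1$. In all cases $\dim\sigma\geq\varphi(|S|,|T|)$. Now
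\[
\cJ(\sigma)\otimes\cO_{-w}=[0,S,-T,-g_B],\qquad g_B=\max_{w'\in\sigma}(w-w')(B),
\]
and $0\leq g_B\leq\min\{|S\setminus B|,|T\cap B|\}$. So this bundle contains $\cJ_{S,T}$, and the quotient is filtered by bundles of the form \eqref{layer} with nonnegative $g_B$. Claims \ref{products} and \ref{cells} give $\cJ(\sigma)(\ell)\preceq\varphi(|S|,|T|)$, as required.

Now let $W$ be a notched rectangle which is not a rectangle. Then $I_0$, $J_0$, $I_1=I\setminus I_0$ and $J_1=J\setminus J_0$ are nonempty. Let $N_0,N_1,N_2$ be the modules, and $\cN_0,\cN_1,\cN_2$ the sheaves, of the rectangles $I_1\times J_1$, $I_1\times J$ and $I\times J_1$. Since $N(W)=N_1+N_2$, it suffices to prove that $(N_1\cap N_2)\ver\ell\preceq1$.

On a chart $(B,u,v)$, consider a monomial of $\cN_1\cap\cN_2$ which is not in $\cN_0$. It lies in the bundles $\cO_w$ of some $(i,j_0)\in I_1\times J_0$ and some $(i_0,j)\in I_0\times J_1$, but not in that of $(i,j)$. Only the last inequality in \eqref{chart} can fail for $(i,j)$, and this forces $i,j_0\in B$ and $i_0,j\notin B$. If there were $i'\in I_1\setminus B$, the monomial would lie in the bundle of $(i',j)$. If there were $j'\in J_1\cap B$, it would lie in that of $(i,j')$. Hence $\cN_1\cap\cN_2=\cN_0$ on the chart unless
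\[
I_1\subseteq B,\qquad J_1\cap B=\emptyset,\qquad I_0\not\subseteq B,\qquad J_0\cap B\neq\emptyset.
\]
For such a $B$ put $\fa=(q_i:i\in I_1)$ and $\fb=(p_j:j\in J_1)$. After dividing by $x^h$ we have
\[
\cN_1=\fa\cdot(q_j^{-1}:j\in J_0\cap B),\qquad\cN_2=\fb\cdot(p_i^{-1}:i\in I_0\setminus B),\qquad\cN_0=\varepsilon\fa\fb,
\]
and therefore $\cN_1\cap\cN_2=\fa\fb$.

Thus $(\cN_1\cap\cN_2)/\cN_0$ is a direct sum of sheaves $\fa\boxtimes\fb$ on divisors $Z_B$, where $\fa$ and $\fb$ are ideal sheaves of nonempty coordinate subspaces. Their twists by nonnegative powers of $\cL$ have no higher cohomology. They are filtered by sheaves $\cO_V(-1,-1)$, so these twists are $\preceq1$ by Claim \ref{products}. By Fact \ref{sections}, $((N_1\cap N_2)/N_0)\ver\ell\preceq1$. Since $N_0\ver\ell\preceq0$, the claim follows.

\medskip
We next explain how to remove vertices from $W$. Let $Y$ be empty or a pair $\{s,t\}$, and let $W$ consist of subsets of $E\setminus Y$ of size $r-|Y|/2$. Let $H$ be a non-basis such that $h=H\setminus Y$ belongs to $W$. There is a surjection of $R$-modules
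\[
\pi_H:N(W)\longrightarrow R/\fp_H,
\]
which sends a monomial $x^z$ of degree $m$ to $x^{z-h}$ if $z(H)=|h|+m(r-1)$, and to zero otherwise. It kills every generator $x^w$ with $w\neq h$.

Let $H_1,\dots,H_f$ be distinct non-bases of this kind, and let $h_g=H_g\setminus Y$. Let $K_g$ be the common kernel of $\pi_{H_1},\dots,\pi_{H_g}$, with $K_0=N(W)$. Let $G_g$ be any subset of $W\setminus\{h_1,\dots,h_g\}$. The module $N(G_g)+x^{h_g}R$ is contained in $K_{g-1}$ and maps onto $R/\fp_{H_g}$. So we have an exact sequence
\[
0\longrightarrow N(G_g)+x^{h_g}\fp_{H_g}\longrightarrow K_g\oplus\big(N(G_g)+x^{h_g}R\big)\longrightarrow K_{g-1}\longrightarrow0.
\]
As rule 2) allows direct summands, we obtain the following implication.
\begin{equation}\label{remove}
\text{If }N(W)\ver\ell\preceq0\text{ and }\big(N(G_g)+x^{h_g}\fp_{H_g}\big)\ver\ell\preceq0\text{ for all }g,\text{ then }K_f\ver\ell\preceq0.
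\end{equation}

\begin{claim}\label{twists}
For all $\ell\geq0$ and all non-bases $H$ we have $\cO_X(\ell)\preceq0$ and $\fp_H\ver{\ell+1}\preceq0$.
\end{claim}

We have $\cO_X\preceq0$ by rule 1). Assuming $\cO_X(\ell)\preceq0$, we show that $\cO_X(\ell+1)\preceq0$ and $\fp_H\ver{\ell+1}\preceq0$. We apply \eqref{remove} twice, with $Y=\emptyset$.

The first time, $W$ is the set of all $r$-subsets and the $H_g$ are all the non-bases. The second time, $W=W_H$ and the $H_g$ are the non-bases other than $H$. By Fact \ref{sections}, $R_m$ is spanned by the $x^z$ with $z(E)=mr$, $0\leq z_e\leq m$ and $z(H')\leq m(r-1)$ for all non-bases $H'$. Hence $K_f=R_{\geq1}(1)$ in the first case and $K_f=\fp_H(1)$ in the second.

Let $G_g$ be the set of members of $W$ adjacent to $H_g$. This is the rectangle $H_g\times(E\setminus H_g)$, unless we are in the second case and $|H_g\cap H|=r-2$. Then it has the notch $(H_g\setminus H)\times(H\setminus H_g)$. By Claim \ref{modules} it remains to check that $x^{H_g}\fp_{H_g}\subseteq N(G_g)$.

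Let $B$ be a basis with $d=|H_g\setminus B|\geq2$. Since $x^{H_g}x^B=x^{H_g-i+j}x^{B+i-j}$, we need a pair $(i,j)\in(H_g\setminus B)\times(B\setminus H_g)$ outside the notch such that $B+i-j$ is a basis. If $d=2$, every $B+i-j$ is adjacent to $H_g$ and so is a basis. Some pair is outside the notch because $B\neq H$. If $d\geq3$, choose $i$ whose row avoids the notch. The sets $B+i-j$ are pairwise adjacent, so at most one of them is a non-basis. This proves the claim.

\medskip
In particular $A^+=\Gamma(\cO_X(c))\preceq0$, and the conclusion of Claim \ref{modules} holds for all $\ell$. By Claim \ref{cells}, the members of $\mathbf F$ satisfy the first hypothesis of rule 4). It remains to show that $\cJ_{S,T}(\ell+c)\preceq a-1$ for $|S|=|T|=a\in\{1,2\}$.

Put $Y=S\cup T$, and let $W$ be the (possibly empty) set of all $(r-a)$-subsets of $E\setminus Y$. Write $y_B=|B\cap Y|$ and consider
\[
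\cQ=\big[r-a,\ 0,\ E\setminus Y,\ r-\max\{a,y_B\}\big],\qquad\cQ'=\cQ\Big(-\sum_{H:\ y_H=a}Z_H\Big).
\]
We identify $\cJ_{S,T}(1)$ with
\[
\cJ_{S,T}(1)\otimes\cO_{-S}=\big[r-a,\ 0,\ E\setminus Y,\ \rk B-\min\{a,y_B\}\big].
\]
This bundle contains $\cQ'$. By \eqref{restrict}, the quotient $\cJ_{S,T}(1)/\cQ'$ is filtered by the sheaves
\begin{equation}\label{difference}
\cO_{Z_B}(\delta-y_B,\ \delta-a),\qquad r-\rk B+\min\{a,y_B\}\leq\delta<\max\{a,y_B\}.
\end{equation}

We have $\cN(W)\subseteq\cQ$. On the chart $(B,u,v)$ put $U=B-u$ and $U'=E\setminus(B+v)$. There $\cQ$ is generated by $x^z$, where $z$ agrees with $E\setminus Y$ on $U$, vanishes on $U'$, and has
\[
z_u=\min\{|U\cap Y|+1-a,\ |\{u\}\setminus Y|\},\qquad z_v=\big(a-|U'\cap Y|-|\{v\}\cap Y|\big)_+.
\]
It follows that
\begin{equation}\label{generator}
z\in W\quad\text{if and only if}\quad|U\cap Y|\geq a-1\ \text{ and }\ |U'\cap Y|\geq a-1.
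\end{equation}

\begin{claim}\label{edges}
If $a=1$, then $\cJ_{S,T}(\ell+c)\preceq0$.
\end{claim}

Write $Y=\{s,t\}$. By \eqref{generator} we have $\cQ=\cN(W)$. The sheaves \eqref{difference} occur only for bases $B$. They are $\cO_{Z_B}(-1,0)$ if $Y\subseteq B$, in which case $r\geq2$, and $\cO_{Z_B}(0,-1)$ if $Y\cap B=\emptyset$, in which case $n-r\geq2$. So all their twists by powers of $\cL$ are acyclic, and we may replace $\cJ_{S,T}(1)$ by $\cQ'$.

Let $H_1,\dots,H_f$ be the vertices of $G_{st}$. On sections, the restriction of $\cQ$ to $Z_{H_g}$ is the map $\pi_{H_g}$, and the sum of these maps is surjective. Hence
\[
\Gamma(\cJ_{S,T}(\ell+c))\simeq K_f\ver{\ell+c-1}.
\]

If $c\geq2$, apply \eqref{remove} with every $G_g$ empty. Since $\ell+c-1\geq1$, its hypotheses hold by Claims \ref{modules} and \ref{twists}.

If $c=1$, then $G_{st}$ is a forest. Order its vertices so that each has at most one earlier neighbour. Let $G_g$ be the set of members of $W$ adjacent to $h_g$ and different from $h_1,\dots,h_{g-1}$. This is the rectangle $h_g\times(E\setminus(Y\cup h_g))$ with a notch of at most one element. By \eqref{remove} and Claim \ref{modules}, it remains to check that $x^{h_g}\fp_{H_g}\subseteq N(G_g)$.

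Write $H=H_g$ and $h=h_g$, and say $H=h+s$. Let $B$ be a basis with $d=|H\setminus B|\geq2$. The sets $I=h\setminus B$ and $J=B\setminus(H\cup Y)$ have at least $d-1$ elements each. We need $(i,j)\in I\times J$ outside the notch such that $B+i-j$ is a basis.

If $d\geq3$, take a $2\times2$ block in $I\times J$. At most two of its pairs give non-bases, and at most one lies in the notch. If $d=2$, every $B+i-j$ is adjacent to $H$ and so is a basis. We are then done unless $I\times J$ is a single pair $(i,j)$, in which case $B=h-i+j+t$. Both $B$ and $h-i+j+s$ are bases, the latter being adjacent to $H$. So $h-i+j$ is none of $h_1,\dots,h_f$, and $(i,j)$ is not in the notch. This proves the claim.

\begin{claim}\label{octahedra}
If $a=2$, then $\cJ_{S,T}(\ell+c)\preceq1$.
\end{claim}

We show that $\cJ_{S,T}(\ell+1)\preceq1$ for all $\ell\geq0$. In \eqref{difference}, if $B$ is a basis, then one entry is nonnegative and the other is at least $-2$. If $B$ is a non-basis, then both entries are at least $-1$. By Claim \ref{products}, the twists of these sheaves are $\preceq1$. The quotient $\cQ/\cQ'$ is a sum of sheaves $\cO_{Z_H}$, whose twists are $\preceq0$. So it suffices to prove that $\cQ(\ell)\preceq1$. Since $\cN(W)(\ell)\preceq0$ by Claim \ref{modules}, it suffices to prove that $(\cQ/\cN(W))(\ell)\preceq1$.

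By \eqref{generator}, this quotient vanishes on a chart unless $U\cap Y=\emptyset$ or $U'\cap Y=\emptyset$. The two cases exclude each other because $|Y|=4$, and they are exchanged by duality. Suppose that $U\cap Y=\emptyset$. The local generator of $\cQ$ is then $x^U/x_u$, and its product with $q_e$ is $x^{U-e}$ for $e\in U$. Each $U-e$ lies in $W$, and each member of $W$ misses some $e\in U$. Therefore $\cN(W)=(q_e:e\in U)\,\cQ$ on this chart.

It follows that $\cQ/\cN(W)$ is the direct sum of the sheaves $\cQ|_\Lambda$, where
\[
\Lambda=\bigcap_{e\in U}D_e^1\cong X(E\setminus U,1)\qquad(|U|=r-1,\ U\cap Y=\emptyset),
\]
and of the sheaves corresponding to these under duality. The variety $\Lambda$ is the blow-up of $\PP^{n-r}$ at its coordinate points, and $n-r\geq3$. Dividing by $x^U$, we find $\cQ|_\Lambda\cong[-1,0,-(E\setminus U),-1]$, which is the pull-back of $\cO(-1)$. In particular $\mathbf R\Gamma(\Lambda,\cQ|_\Lambda)=0$.

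If no non-basis contains $U$, then $\cQ|_\Lambda\cong\cO_\Lambda(-1)$, the twist being by $\cL$. For $\ell\geq1$ we have $\cO_\Lambda(\ell-1)\preceq0$, by Claim \ref{twists} for $M/U$ and rule 3). For $\ell=0$, rule 4) then gives $\cO_\Lambda(-1)\preceq1$.

Otherwise exactly one non-basis $H$ contains $U$, and $\cQ|_\Lambda\cong\cO_\Lambda(-Z_H)\otimes\cL^{-1}$. The restrictions of $\cL$ to $\Lambda$ and to $\Lambda\cap Z_H$ have the same polytope. So $\cO_\Lambda(-Z_H)\otimes\cL^m$ is acyclic for $m\geq0$, and we have already seen this for $m=-1$. Hence $\Gamma(\cQ|_\Lambda(\ell))\simeq0$. This proves the claim.

\medskip
Claims \ref{cells}, \ref{twists}, \ref{edges} and \ref{octahedra} show that $\mathbf F$ is a Koszul filtration for complexes. The theorem follows from Proposition \ref{filtration}.
\end{proof}

The hypothesis of part (2) holds for the V\'amos matroid, whose graphs $G_{st}$ are matchings. It also holds whenever any two non-bases share at most $r-3$ elements, since the graphs then have no edges.

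\begin{corollary}\label{count}
For $n\geq2$, at least $2^{\binom{n}{\lfloor n/2\rfloor}/(4n^2)}$ matroids on $\{1,\dots,n\}$ have a Koszul base ring over every field. As $n\to\infty$, almost all of the matroids obtained in the proof are not representable over any field.
\end{corollary}

\begin{proof}
Let $r=\lfloor n/2\rfloor$ and choose a prime $q$ with $n\leq q<2n$. By Graham and Sloane \cite{GS}, there is a family of at least $\binom nr/q^2$ subsets of size $r$, any two of which share at most $r-3$ elements. Each subfamily is the set of non-bases of a matroid to which Theorem \ref{main}(2) applies. By Nelson \cite{N}, for $n\geq12$ at most $2^{n^3/4}$ matroids on $\{1,\dots,n\}$ are representable.
\end{proof}

\begin{remark}\label{K4}
For $c=1$, Claim \ref{edges} is false without some hypothesis on $M$. Take the graphic matroid of $K_4$, with edges $s=12$, $t=34$, $e=13$, $f=24$, $g=14$, $h=23$. Then $G_{st}$ is a $4$-cycle. The module $\Gamma(\cJ_{\{t\},\{s\}})$ is the ideal $\{y\in R:\ yx_s/x_t\in R\}$, whose linear part is spanned by $x_tx_ex_f$ and $x_tx_gx_h$. The relation
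\[
(x_tx_ex_f)(x_sx_tx_g)(x_sx_tx_h)=(x_tx_gx_h)(x_sx_tx_e)(x_sx_tx_f)
\]
does not follow from linear syzygies. Indeed, the only generators of $R$ dividing $x_s^2x_t^2x_gx_h$ in $R$ are $x_sx_tx_g$ and $x_sx_tx_h$, and neither stays in $R$ after multiplication by $x_ex_f/(x_gx_h)$. So this ideal has no linear resolution. A proof for $c=1$ and all sparse paving matroids would need a different family $\mathbf F$.
\end{remark}

\end{document}
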